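\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\epsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\title{Convex tilings with arbitrary areas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that every $4$-connected planar triangulation is the adjacency graph of a tiling of a triangle by convex polygons whose areas can be arbitrarily prescribed. The same holds for the adjacency graph of any generic rectangle tiling. If point contacts are allowed, the tiles can all be taken to be triangles. We also show that every cyclically $4$-edge-connected cubic plane graph can be drawn with convex faces of any given areas. The proofs use a strengthening of Whitney's theorem on Hamiltonian paths to build a family of tilings on which the area map has degree one.
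\end{abstract}

\section{Introduction}

In 1988 Wimer, Koren and Cederbaum \cite{WKC} showed that the areas in a tiling of a rectangle by rectangles can be changed at will by sliding the maximal segments; see also \cite{AK}. In the process tiles slide past one another and acquire new neighbors. The special tilings for which this never happens were determined in \cite{EMSV}. In general rectangles cannot realize both given areas and given adjacencies \cite{Rinsma}. Kenyon \cite{Kenyon} studied the same deformations, with fixed edge directions, for general convex tiles. He proved that the areas and orientations of the tiles determine the tiling, and remarked that the freedom to prescribe all the areas appears to be special to rectangles.

In this paper we let the edge directions vary. We find that this freedom is then available for a large class of convex tilings, with no change in the adjacencies.

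Our main result, Theorem \ref{main}, is as follows. \emph{Take a trivalent convex tiling of a triangle whose adjacency graph has no separating triangle. Then for any positive areas with the correct sum there is a convex tiling of the same triangle with the same adjacencies and those areas.} It follows that every $4$-connected planar triangulation has a ``convex cartogram'' for every choice of areas (Corollary \ref{fourconn}). So does the adjacency graph of every generic rectangle tiling (Theorem \ref{rect}). If neighbors are allowed to meet in a single point, all the tiles can be triangles. The hypothesis on separating triangles cannot be dropped; see Section \ref{limits}.

Previous results for these graphs used nonconvex tiles. Alam et al.\ showed that rectilinear octagons suffice for all triangulations \cite{ABFKKU}, and that for some triangulations convex tiles do not, even if holes are allowed \cite{ABFKK}. For $4$-connected triangulations Alam and Kobourov \cite{AKo} reduced the number of sides to six. Convex tiles were known to suffice for particular families, such as drawings of stacked triangulations \cite{BR} and of the square grid \cite{table}.

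A second result concerns drawings of graphs. Answering a question of Ringel \cite{Ringel}, Thomassen \cite{Thomassen} proved that every cubic plane graph has a straight-line drawing with any prescribed face areas. His faces need not be convex. We show in Theorem \ref{cubic} that they can be made strictly convex if the graph is cyclically $4$-edge-connected, as are the dodecahedron and all fullerenes.

The idea of the proof is to order the tiles along a Hamiltonian path and to open a triangular \emph{gap} between each tile and the next. We make every tile a triangle, and rest one edge of each tile and each gap on the side of another tile or on the boundary. This gives a family of tilings parameterized by a simplex. If the path has a certain connectivity property, the area map on this family has degree one. We then let the areas of the gaps go to zero.

The induction which produces the path follows Whitney's \cite{Whitney}; the new point is the property it carries. The description of tilings with T-junctions by harmonic functions comes from \cite{KS}, see also \cite{AF}. Contracting edges and imposing collinearities in order to realize areas are devices used in \cite{EFKK,LTK}.
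\bigskip

Throughout, $R$ is a triangle of area $1$. A tiling of $R$ by convex polygons is \emph{trivalent} if every point lies in at most three of the tiles and sides of $R$. Its \emph{adjacency graph} has a vertex for each tile and each side of $R$, and an edge for each pair which meet. This is a simple plane triangulation, whose outer vertices are the sides of $R$. A \emph{separating triangle} is a $3$-cycle with vertices both inside and outside it. A triangulation with at least five vertices is $4$-connected if and only if it has no separating triangle.

\section{Background on harmonic placements}

By a \emph{map} $\Gamma$ we mean a cycle in a $3$-connected cubic plane graph, together with everything inside it, with three vertices of the cycle designated as \emph{corners}. Vertices and edges not on this boundary cycle are \emph{interior}. A \emph{placement} assigns a point $p_v\in\R^2$ to each vertex. It is \emph{admissible} if the corners go to the corners of $R$ and the boundary cycle runs once counterclockwise around $\partial R$ without backtracking. Consecutive vertices may coincide.

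Choose a weight $c_{vu}>0$ for each interior vertex $v$ and each neighbor $u$. We do not require $c_{vu}=c_{uv}$. A placement of the boundary then extends uniquely to a \emph{harmonic} placement, one for which
\begin{equation}\label{harm}
\sum_{u\sim v}c_{vu}(p_u-p_v)=0\qquad\text{at every interior vertex $v$.}
\end{equation}
It depends continuously on the weights and the boundary values.

\begin{theorem}[Tutte \cite{Tutte}; see \cite{Floater,GGT} for nonsymmetric weights]
If the outer cycle of a $3$-connected plane graph is placed as a strictly convex polygon, then every harmonic placement is an embedding with strictly convex faces.
\end{theorem}

This applies to maps as well. Indeed, surround the polygon with a dilated copy and join corresponding vertices. The new graph is $3$-connected, and each old boundary vertex is a strict convex combination of its neighbors.

An admissible placement of the boundary is a limit of strictly convex ones. So an admissible harmonic placement is a limit of embeddings with convex faces. In particular its face areas are nonnegative and sum to $1$.

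A \emph{weak tiling} of type $\Gamma$ is an admissible placement in which the boundary of each bounded face runs once counterclockwise, without backtracking, around a convex polygon of positive area. Adding winding numbers shows that these polygons tile $R$. An admissible harmonic placement with positive face areas is a weak tiling. A weak tiling is \emph{strict} if no edge has length zero and all angles at interior vertices are less than $\pi$. It is then an embedding of $\Gamma$.

\section{From weak tilings to strict tilings}

Our construction naturally produces edges of length zero. Here we show that they can be opened up, continuously in families.

Fix a weak tiling $y$. Call an edge \emph{short} if it has length zero in $y$, and \emph{long} otherwise. The short edges form a forest, since every cycle encloses positive area. Let $K$ be a component of this forest, possibly a single vertex. Consecutive long edges around $K$ bound angles of distinct tiles (or the outer face), and these angles lie in $(0,\pi]$. They sum to $2\pi$ if $K$ has no boundary vertex, and to at most $\pi$ otherwise. This has the following consequence.
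\begin{quote}
$(*)$ Each short interior edge $e$ cuts off from its component a subtree $K_e$ of interior vertices whose long edges point into an open half-plane.
\end{quote}
Indeed, if $K$ has no boundary vertex, the long edges on the two sides of $e$ span angles with sum less than $2\pi$, and we take a side spanning less than $\pi$. Otherwise the boundary vertices of $K$ are consecutive along the boundary, so they lie on one side of $e$, and we take the other side. Since interior vertices have degree three, $K_e$ does have long edges.

\begin{lemma}\label{strict}
An admissible harmonic placement with distinct boundary points and positive face areas is a strict tiling.
\end{lemma}

\begin{proof}
It is a weak tiling. If it had a short edge $e$, summing \eqref{harm} over $K_e$ would contradict $(*)$. If two edges at an interior vertex made an angle $\pi$, then by \eqref{harm} the third would be collinear with them, and some tile would have a zero angle.
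\end{proof}

\begin{proposition}\label{smooth}
Let $\mathcal Y$ be a compact set of weak tilings of type $\Gamma$, and let $\eta>0$. There is a continuous map $\rho$, from a neighborhood of $\mathcal Y$ in the space of all placements to the strict tilings, with $|\rho(p)-p|<\eta$.
\end{proposition}

\begin{proof}
We first prove a local statement: \emph{a weak tiling $y$ is a limit of strict tilings, and for each $\eta>0$ there is an $\eta'>0$ such that the set of strict tilings within $\eta'$ of $y$ is contractible inside the set of those within $\eta$ of $y$.}

A \emph{cluster} is a component of the graph formed by the interior vertices and the short edges between them. It is \emph{free} if no short edge joins it to the boundary. For a set $K$ of interior vertices put
\[
c(K)=\sum c_{vu},\qquad F_K(p)=\sum c_{vu}(p_u-p_v),
\]
where both sums are over $v\in K$ and long edges $vu$. Call the weights \emph{normalized} if they are symmetric on the edges of each cluster $K$, and $c(K)=1$. A strict tiling is harmonic for weights which are unique up to a factor at each vertex. Since clusters are trees, it has unique normalized weights, and they depend continuously on the tiling.

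Suppose $p$ is harmonic for normalized weights. For a short interior edge $e=vu$ with $v\in K_e$, write $c_e=c_{vu}$. Summing \eqref{harm} gives
\begin{equation}\label{sums}
F_K(p)=0\ \text{ for free clusters $K$},\qquad c_e\,|p_u-p_v|=|F_{K_e}(p)|.
\end{equation}

Let $N_\theta$ be the set of pairs consisting of an admissible placement of the boundary at distinct points, within $\theta$ of $y$, and positive normalized weights such that
\[
|F_K(y)|<\theta\ \text{ for free $K$},\qquad c(K_e)<\theta c_e\ \text{ for short interior $e$}.
\]
This set is convex. It is nonempty, because the long edges at a free cluster do not lie in an open half-plane, and the $c_e$ can be taken large.

Every strict tiling $p$ close enough to $y$ has its data in $N_\theta$. The first inequality holds because $F_K(p)=0$. For the second, $(*)$ bounds $|F_{K_e}(p)|/c(K_e)$ from below, while $|p_u-p_v|$ is small; now use \eqref{sums}.

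Conversely, as $\theta\to0$ the harmonic placements with data in $N_\theta$ converge uniformly to $y$. To see this take a sequence of them and pass to a subsequence along which the placements, and the weights of the long edges, converge. Let $p$ be the limit. By \eqref{sums} short edges have length zero in $p$. So $p$ is constant on clusters, and agrees with $y$ except perhaps on free clusters. At a free cluster both $p$ and $y$ are the averages of their values across the long edges, with the same nonnegative weights.

Suppose a linear function of $p-y$ had a positive maximum. Each cluster where the maximum is attained is free, and gives positive weight only to other such clusters. Take one whose position in $y$ is extreme among them. That position would be an average of other such positions, all different from it, which is impossible. Thus $p=y$.

By Lemma \ref{strict}, for small $\theta$ the data in $N_\theta$ give strict tilings within $\eta$ of $y$. The inclusion in the local statement therefore factors through the convex set $N_\theta$, which proves that statement.

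By compactness one $\eta'=\phi(\eta)\le\eta$ serves for all $y\in\mathcal Y$. Let $d$ be the dimension of the space of placements, and put $\eta_d=\eta/2$ and $\eta_{j-1}=\phi(\eta_j)/3$. Triangulate this space with simplices of diameter less than $\eta_0$. We define $\rho$ on the union of the closed simplices meeting $\mathcal Y$, so that $|\rho(p)-p|<2\eta_j$ on the $j$-skeleton. On vertices choose nearby strict tilings. A $j$-simplex lies within $\eta_0$ of some $y\in\mathcal Y$, and its boundary is mapped within $3\eta_{j-1}=\phi(\eta_j)$ of $y$. So $\rho$ extends over it with values within $\eta_j$ of $y$.
\end{proof}

\section{Supported Hamiltonian paths}

\subsection{Leaning}

Consider a directed Hamiltonian path in a plane graph whose bounded faces are triangles. We call its edges \emph{steps}, and write $\inn(v)$ and $\out(v)$ for the steps entering and leaving $v$. Suppose a step $e$ lies on a bounded face with third vertex $g$. We say that $e$ \emph{leans on} $\out(g)$ if $g$ comes before $e$, and on $\inn(g)$ if $g$ comes after $e$. Reversing the path does not change this relation.

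A set of steps is \emph{closed} if it contains every step which leans on one of its members. The path is \emph{supported} by a set $Z$ of edges if the only closed set containing the steps in $Z$ is the set of all steps. Equivalently, from each step there is a chain of steps, each leaning on the next, which ends in $Z$.

A \emph{disk} is a simple plane graph bounded by a cycle, whose bounded faces are triangles, and in which every $3$-cycle other than the boundary bounds a face. A path in the boundary is a \emph{chordless arc} if no interior edge has both ends on it. A vertex $v$ with $k$ consecutive faces around it has $k+1$ consecutive neighbors, forming a path which we call a \emph{link} of $v$.

We need only part (I) of the next lemma. Part (II) is there for the induction.

\begin{lemma}\label{whitney}
Let $D$ be a disk whose boundary is divided by distinct vertices $a,b,c$ into chordless arcs $X$ from $a$ to $b$, $Y$ from $c$ to $b$, and $Z=z_0z_1\cdots z_r$ from $a$ to $c$.
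\begin{enumerate}
\item[(I)] There is a Hamiltonian path from $a$ to $b$ which is supported by $Z$.
\item[(II)] There is a Hamiltonian path from $a$ to $b$ with the following property. A closed set $\Sigma$ contains all steps, provided it contains the steps in $X$ and, for $0\le i<r$,
\begin{equation}\label{rule}
z_iz_{i+1}\text{ is a step and }\inn(z_1),\dots,\inn(z_i)\in\Sigma
\quad\Longrightarrow\quad z_iz_{i+1}\in\Sigma.
\end{equation}
\end{enumerate}
\end{lemma}

We prove both parts together, by induction on the number of vertices.

\subsection{The decomposition}

The arc $Y$ is an induced path. Let $N$ be the set of vertices not on $Y$ with a neighbor on $Y$. Following the faces along $Y$ gives a walk in $N$ from $X$ to $Z$. Let $Q=q_0\cdots q_k$ be a shortest path in $N$ with $q_0\in X$ and $q_k\in Z$. If $k=0$ then $q_0=a$. If $k\ge1$ then $X[a,q_0]$, $Q$ and $Z[a,q_k]$ are three chordless arcs bounding a smaller disk, the \emph{core}.

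Call the edges between $Q$ and $Y$ \emph{ties}. By planarity they are linearly ordered, with one end moving from $q_k$ to $q_0$ and the other moving along $Y$ toward $b$. Every $q_i$ has a tie. The ties cut the region between $Q$ and $Y$ into pieces. Deleting the vertices of $Q$ from a piece leaves a \emph{pocket}. We list the pockets in order.

\emph{The first pocket.} Let $q_ky$ be the first tie, and $z$ the vertex after $q_k$ on $Z$. If $y=c$ then $z=c$, as $Z$ is chordless, and the pocket is this single vertex. Otherwise $z\ne c$, and the pocket is a disk bounded by $Z[z,c]$, $Y[c,y]$ and a link $L$ of $q_k$ from $z$ to $y$. We apply (II) to it, with $(z,y,c)$ in place of $(a,b,c)$.

\emph{The middle pockets.} Let $qy$ and $q'y'$ be consecutive ties. If $y=y'$ then $qq'y$ is a face, and the pocket is the vertex $y$. Suppose $y\ne y'$.

If $q=q'$, the pocket is either the edge $yy'$, which we then call $L$ and use as a step, or a disk bounded by $Y[y,y']$ and a link $L$ of $q$ of length at least two. In the latter case let $t$ be any inner vertex of $L$.

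If $q\neq q'$, let $t$ be the third vertex of the face on $qq'$ in this piece. It is not on $Y$, since the ties are consecutive. The pocket is a disk bounded by $Y[y,y']$, a link $L$ of $q$ from $y$ to $t$, and a link of $q'$ from $t$ to $y'$.

To either of these disks we apply (I) with $(y,y',t)$. We say the pocket \emph{belongs to} $q$.

\emph{The last pocket.} Let $q_0y$ be the last tie, and $x$ the vertex after $q_0$ on $X$. If $y=b$ then $x=b$, and the pocket is this vertex. Otherwise $x\ne b$, and it is a disk bounded by $Y[y,b]$, $X[x,b]$ and a link $L$ of $q_0$ from $y$ to $x$. We apply (I) with $(y,b,x)$. This pocket belongs to $q_0$.

Let us check that these pockets are disks with chordless arcs. The inner vertices of the links are not on $Y$, since there are no further ties. They are not on $Z$ or $X$, since those arcs are chordless. A chord of a link of $q$, or a second common vertex of the links of $q$ and $q'$, would give a $3$-cycle, not the boundary of $D$, with a vertex inside it. All pockets are smaller than $D$, since they omit $Q$.

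If $k\ge1$ we also need a path in the core from $a$ to $q_k$. To prove (I) we apply (II) with $(q_k,a,q_0)$ and reverse the path. To prove (II) we apply (I) with $(a,q_k,q_0)$.

Our Hamiltonian path runs through the core from $a$ to $q_k$, takes the step $q_kz$, and then runs through the pockets in order, ending at $b$.

\subsection{The path is supported}

Let $\Sigma$ be a closed set satisfying the hypothesis of (I) or (II). Its restriction to the core, or to a pocket, is closed there. Any step on a link $L$ of $q$ as above leans on $\out(q)$. Hence, by induction,
\begin{equation}\label{pockets}
\out(q)\in\Sigma\ \Longrightarrow\ \text{$\Sigma$ contains all steps of the pockets belonging to $q$.}
\end{equation}

\emph{Proof of (II).} The path in the core is supported by $X[a,q_0]$, so its steps are in $\Sigma$. By \eqref{rule}, $q_kz\in\Sigma$. Thus $\out(q_i)\in\Sigma$ for all $i$, and \eqref{pockets} takes care of the middle and last pockets. In the first pocket the steps in $L$ lean on $q_kz$. Condition \eqref{rule} holds for this pocket because it holds for $D$, and the steps entering the vertices $z_1,\dots,z$ of $Z$ are already in $\Sigma$. So $\Sigma$ contains all steps.

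\emph{Proof of (I).} Now $\Sigma$ contains all steps in $Z$. In particular it contains $q_kz$, and hence all steps of the first pocket. By \eqref{pockets} it remains to show, when $k\ge1$, that it contains the steps of the core. Since those in $Z[a,q_k]$ are in $\Sigma$, we need only check \eqref{rule} for the arc $Q$ and the reversed path.

So suppose that $q_{i+1}q_i$ is a step and that $\out(q_j)\in\Sigma$ for all $j\ge i+1$. Let $t$ be the third vertex of the face on $q_{i+1}q_i$ outside the core. Then $q_{i+1}q_i$ leans on $\inn(t)$. The vertex $t$ lies in the pocket between the last tie of $q_{i+1}$ and the first tie of $q_i$. So $\inn(t)$ is $q_kz$, or a step of the first pocket, or a step of a pocket belonging to some $q_j$ with $j\ge i+1$. All of these are in $\Sigma$, and therefore so is $q_{i+1}q_i$. This proves Lemma \ref{whitney}.\qed

\section{All areas are possible}

\subsection{From a path to a tiling}

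Let $\Gamma$ be a $3$-connected cubic plane graph, and $D$ the adjacency graph of its bounded faces. Let $t_0,\dots,t_m$, with $m\ge2$, be a Hamiltonian path in $D$ whose ends are on the boundary. We picture it running from left to right, so that its ends divide the boundary of $D$ into an upper and a lower arc.

Each of $t_0,t_m$ shares one edge with the outer face, its \emph{end edge}. The rest of the outer cycle of $\Gamma$ consists of an \emph{upper boundary} (possibly one vertex) and a \emph{lower boundary}. Let $\alpha\in t_0$ and $\beta\in t_m$ be the ends of the lower boundary.

\begin{proposition}\label{key}
Suppose the path is supported by a set $Z$ of edges of the lower arc. Let $\Gamma'$ be either of the following maps.
\begin{enumerate}
\item[(a)] The map with faces $t_1,\dots,t_{m-1}$, whose corners are $\alpha$, $\beta$ and the other end of the path it shares with $t_m$.
\item[(b)] If no edge of $Z$ contains $t_0$ or $t_m$: the map $\Gamma$, whose corners are $\alpha$, $\beta$ and the upper end of the end edge of $t_m$.
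\end{enumerate}
Then for any positive areas $A_t$ with sum $1$, there is a strict tiling of type $\Gamma'$ with these areas. There is also a weak tiling with these areas in which every tile is a triangle.
\end{proposition}

The proof occupies the next four subsections.

\subsection{Gaps, caps and rails}

For each step $t_it_{i+1}$ we choose an end $v_i$ of the edge between $t_i$ and $t_{i+1}$. If the step is in $Z$, take the end on the lower boundary. Otherwise take a shortest chain of leanings from the step to $Z$, and let $v_i$ be the vertex dual to the face of $D$ used in the first leaning. The $v_i$ are distinct. Indeed two steps on one face lean through that face on each other, and they cannot each be closer to $Z$ than the other.

Let $\Gamma^+$ be obtained from $\Gamma$ by truncating each $v_i$ to a triangular face $s_i$, a \emph{gap}. The gaps are disjoint and do not meet the upper boundary. We keep the word \emph{tile} for the $t_i$. The two edges which $s_i$ shares with $t_i$ and $t_{i+1}$ are its \emph{rungs}, and its third edge is its \emph{cap}.

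A closed curve runs through the outer face and through $t_0,s_0,t_1,s_1,\dots,t_m$, crossing just the rungs and the end edges. Since it visits every face, deleting these edges leaves two trees, containing the upper and the lower boundary respectively. Each interior vertex has a \emph{parent edge}, the first edge on its way to the boundary within its tree.

A face meets each tree in a path. The \emph{tip} of this path is its boundary edge if it has one, and otherwise its vertex nearest to the boundary. An interior vertex is a tip of just one face, the one not containing its parent edge. The two tips of a tile are joined by its \emph{left side} and its \emph{right side}, each containing one rung. (For $t_0$ and $t_m$ an end edge takes the place of one side.) From the rung, a side follows parent edges in both directions.

An interior tree edge lies on the right of the earlier of its two faces and on the left of the later one. This is because the subtree which it separates from the boundary carries exactly the rungs between those faces.

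We now give caps to the tiles. For $0<i<m$, the cap of $t_i$ is an interior edge of its upper path which meets the tip of that path. If the tip is a boundary edge we use its left end. Such an edge exists because the ends of the path lie on $s_{i-1}$ and $s_i$. In case (a), $t_0$ and $t_m$ have no caps. In case (b), $\alpha$ and $\beta$ have not been truncated, and the caps of $t_0$ and $t_m$ are the interior edges at these vertices.

Different faces have different caps. For a cap in the upper tree, its end nearer the boundary determines the face. In the lower tree it holds because gaps are disjoint and, in case (b), do not contain $\alpha$ or $\beta$.

Call the rungs and caps \emph{marked}. A rung is \emph{owned} by its gap, and a cap by the face whose cap it is. The set $W$ of owners consists of the gaps and the faces of $\Gamma'$. A \emph{rail} is a side of a tile, with that tile's own cap removed. The lower boundary is also counted as a rail. Each rail contains a marked edge, and each marked edge lies on exactly one rail.

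\begin{lemma}\label{conn}
Join two members of $W$ if they own edges on a common rail. The resulting graph is connected.
\end{lemma}

\begin{proof}
The gaps of the steps in $Z$ all have their caps on the lower boundary. For any other step $t_it_{i+1}$, let $t_g$ be the third tile at $v_i$. If $g<i$, the cap of $s_i$ lies on the right rail of $t_g$, which contains a rung of $s_g$. If $g>i+1$, it lies on the left rail of $t_g$, which contains a rung of $s_{g-1}$. In either case $s_i$ is joined to the gap of the step on which $t_it_{i+1}$ leans, and that step is closer to $Z$. So the gaps are connected to each other. Finally, the cap of a tile lies on a rail of another tile, and that rail contains a rung.
\end{proof}

The \emph{span} of a rail of a tile is its subpath from the first marked edge to the last. We need two facts about spans.

First, \emph{a vertex is an inner vertex of at most one span}. For if we follow parent edges from such a vertex, we stay on the span until we reach a cap, and the cap determines the rail.

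Second, \emph{the parent edge of an interior vertex $v$ is either unmarked, or lies in a span having $v$ as an inner vertex}. For if it is a cap, then $v$ lies between that cap and the rung on the same rail.

\subsection{The family}

Let $\Delta$ be the simplex of probability vectors $x=(x_w)_{w\in W}$, and let $\eps>0$ be small. Put $\lambda_e=\eps+x_w$ if $e$ is marked with owner $w$, and $\lambda_e=\eps^2$ if $e$ is unmarked.

We define an admissible harmonic placement $p^\eps(x)$ of $\Gamma^+$, continuous in $x$. Put the whole upper boundary at the apex of $R$. Lay the lower boundary along the base, with edge lengths proportional to $\lambda_e$. At an inner vertex of a span, give each of the two edges of the span weight $1/\lambda_e$, and the third edge weight $\eps$. At any other interior vertex give the parent edge weight $1$ and the other two edges weight $\eps$.

In what follows all estimates are uniform in $x$. By \eqref{harm}, along a span the edge vector divided by $\lambda_e$ changes by $O(\eps)$ from one edge to the next. Hence if $\xi$ is the vector joining the ends of the span, the vector of each of its edges $e$ is
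\begin{equation}\label{prop}
\frac{\lambda_e}{\sum_{f}\lambda_f}\,\xi+O(\eps),
\end{equation}
the sum being over the span. The same holds along the lower boundary.

The sum in \eqref{prop} is at least $\eps$. So the unmarked edges of a span, or of the lower boundary, have length $O(\eps)$. Any other unmarked interior edge is a parent edge of weight $1$, and it too has length $O(\eps)$.

Consequently each tile in $W$ is within $O(\eps)$ of a triangle having its cap as a side. In case (a), $t_0$ and $t_m$ are within $O(\eps)$ of the left and right sides of $R$. Since the gaps are triangles, we get, for a constant $C$,
\begin{equation}\label{areabound}
\area(w)\le C|e|+O(\eps)\qquad\text{whenever $w$ owns $e$.}
\end{equation}

\begin{lemma}\label{thin}
There is a function $h(\eps)$, tending to $0$ with $\eps$, such that for each $x\in\partial\Delta$ some $w\in W$ has $x_w\le h(\eps)$ and has area at most $h(\eps)$ in $p^\eps(x)$.
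\end{lemma}

\begin{proof}
Let $n=|W|$ and $n\eps<1$. In the graph of Lemma \ref{conn} take a path from a face with $x_w\ge1/n$ to one with $x_w=0$. Some consecutive $w',w$ on it satisfy
\[
\frac{\eps+x_w}{\eps+x_{w'}}\le(n\eps)^{1/n}.
\]
This bounds $x_w$. By \eqref{prop} it bounds the length of an edge owned by $w$, and \eqref{areabound} then bounds the area.
\end{proof}

\subsection{Closing the gaps}

Given a placement $p$ of $\Gamma^+$, define a placement $\bar p$ of $\Gamma'$ by replacing each gap by its incenter. This is continuous in $p$, even when gaps degenerate. The incenter of a triangle of zero area is its middle vertex, which lies on all three sides.

\begin{lemma}\label{close}
Let $p$ be a limit of placements $p^\eps(x)$ with $\eps\to0$ and $x$ varying. Suppose that in $p$ the gaps have area zero and the faces of $\Gamma'$ have positive area. Then $\bar p$ is a weak tiling of type $\Gamma'$. Its tiles are the same as those of $p$, and they are triangles.
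\end{lemma}

\begin{proof}
In $p$ the faces of $\Gamma'$ are triangles with disjoint interiors. Regard an edge $e$ of $\Gamma'$ as an edge of $\Gamma^+$, and at each truncated end prolong it to the incenter of the gap. Call the resulting path $\gamma_e$. Since each incenter lies on all three sides of its gap, the boundary of a tile in $p$ is the concatenation of its paths $\gamma_e$.

If $e$ is an interior edge of $\Gamma'$, then $\gamma_e$ lies in the intersection of two convex tiles with disjoint interiors. Otherwise it lies in one side of $R$. In both cases it is contained in a line and does not backtrack, so it is the segment representing $e$ in $\bar p$.

By \eqref{prop} the boundary of $\Gamma'$ runs around $\partial R$ without backtracking. In case (b) its corners are at the corners of $R$ by construction. In case (a) each corner of $\Gamma'$ lies on two of the following: $t_0$, $t_m$, the lower boundary, the upper boundary. This again puts it at the corresponding corner of $R$.
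\end{proof}

\subsection{The degree argument}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\mu=\min A_t$. Let $\mathcal K$ be the compact set of limits $p$ as in Lemma \ref{close} in which every face of $\Gamma'$ has area at least $\mu/2$. By Lemma \ref{close} and Proposition \ref{smooth}, there is a neighborhood $U$ of $\mathcal K$ and a continuous map $p\mapsto\rho(\bar p)$ from $U$ to the strict tilings of type $\Gamma'$, with
\[
\sum_t\bigl|\area_t(\rho(\bar p))-\area_t(p)\bigr|<\mu/8 .
\]
Let $\chi$ be a continuous function with values in $[0,1]$, supported in $U$ and equal to $1$ near $\mathcal K$. For gaps $s$ and faces $t$ of $\Gamma'$ put
\[
B_s(p)=\area_s(p),\qquad B_t(p)=(1-\chi(p))\area_t(p)+\chi(p)\area_t(\rho(\bar p)).
\]
For $p=p^\eps(x)$ and small $\eps$, these numbers are nonnegative and their sum is between $3/4$ and $5/4$. Dividing by the sum gives a continuous map $\Psi:\Delta\to\Delta$.

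Fix $\delta>0$ with $m\delta\le1/8$. Let $A^\delta\in\Delta$ be proportional to the vector with entries $A_t$ on the tiles and $\delta$ on the gaps. By Lemma \ref{thin}, if $\eps$ is small enough then for each $x\in\partial\Delta$ there is a $w$ with
\[
x_w<A^\delta_w\qquad\text{and}\qquad\Psi_w(x)<A^\delta_w .
\]
(If $w$ is a tile, use $\Psi_w\le\frac43(h(\eps)+\mu/8)$ and $A^\delta_w\ge8\mu/9$.) So on $\partial\Delta$ the straight-line homotopy from the identity to $\Psi$ avoids the interior point $A^\delta$. Thus $\Psi$ has degree one over this point, and $\Psi(x)=A^\delta$ for some $x$.

In the corresponding placement $p=p^\eps(x)$ the gaps have area at most $2\delta$, and the faces of $\Gamma'$ have area at least $2\mu/3-\mu/8>\mu/2$. Now let $\delta\to0$, with $\eps=\eps(\delta)\to0$. All limit points of these placements lie in $\mathcal K$, so $\chi(p)=1$ once $\delta$ is small. The areas of the strict tiling $\rho(\bar p)$ are then proportional to the $A_t$. As both sum to $1$, they are equal.

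For the last assertion repeat the argument with $\chi=0$, and apply Lemma \ref{close} to a limit point.
\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{main}
Let $G$ be a plane triangulation with no separating triangle, and assign positive numbers with sum $1$ to its inner vertices. Then there is a trivalent tiling of $R$ by convex polygons with adjacency graph $G$ and with these areas.

There is also a tiling of $R$ by triangles with these areas, in which neighbors in $G$ meet, and only neighbors in $G$ share a segment.
\end{theorem}

\begin{proof}
Let $a,b,o$ be the outer vertices. Then $D=G-o$ is a disk. No interior edge of $D$ joins two boundary vertices, since with $o$ it would form a separating triangle. Apply Lemma \ref{whitney}(I), with $X$ the edge $ab$ and $c$ any other boundary vertex. Let $\Gamma$ be the dual of $G$, with $o$ as outer face and $X$ as the upper arc. Proposition \ref{key}(a) gives both tilings. The left side, right side and base of $R$ correspond to $a$, $b$ and $o$.
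\end{proof}

\begin{corollary}\label{fourconn}
Let $G$ be a $4$-connected planar triangulation with a positive number at each vertex. There is a tiling of a triangle by convex polygons, one for each vertex and with the given areas, in which tiles share a segment if they are adjacent in $G$ and are disjoint otherwise.
\end{corollary}

\begin{proof}
Tile a triangle of the appropriate area with the inner vertices. Then move its three sides outward, one after another, parallel to themselves. They sweep out three mutually adjacent trapezoids, whose areas we can choose.
\end{proof}

\begin{theorem}\label{rect}
Take a tiling of a rectangle by rectangles, no four meeting at a point. For any positive areas with sum $1$ there is a trivalent convex tiling of $R$ with these areas and the same adjacencies between tiles. If neighbors may meet in a point, the tiles can be triangles.
\end{theorem}

\begin{proof}
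We may assume there are at least two tiles and, after a rotation, that no tile touches both the top and the bottom. The adjacency graph of the tiles and the four sides has no separating triangle \cite{KK}. Deleting the top and the bottom leaves a disk $D$. Its boundary consists of two chordless arcs from the left side $a$ to the right side $b$. Apply Lemma \ref{whitney}(I) with $c$ an inner vertex of the lower arc. Then apply Proposition \ref{key}(a), taking for $\Gamma$ the dual of the triangulation obtained by coning off the boundary of $D$.
\end{proof}

Recall that a $3$-connected cubic plane graph is cyclically $4$-edge-connected when its dual has no separating triangle.

\begin{theorem}\label{cubic}
A cyclically $4$-edge-connected cubic plane graph $\Gamma$ has a straight-line embedding whose bounded faces are strictly convex, have any prescribed positive areas, and tile a triangle.
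\end{theorem}

\begin{proof}
For $K_4$ use barycentric coordinates. Otherwise the adjacency graph $D$ of the bounded faces is a disk with at least four boundary vertices, no two of them joined by an interior edge. List them in order as $t_0,a,\dots,c,b$, and take the edge $t_0b$ as the upper arc. Then $D-t_0$ is a disk, bounded by the link $X$ of $t_0$, the edge $Y=cb$, and the arc $Z$ from $a$ to $c$, all chordless. Lemma \ref{whitney}(I) gives a path from $a$ to $b$ supported by $Z$. Put $t_0$ in front of it. The new step leans on an old one, so the longer path is also supported by $Z$. Since $Z$ contains neither $t_0$ nor $b$, Proposition \ref{key}(b) applies.
\end{proof}

\section{Separating triangles and other regions}\label{limits}

Some hypothesis is needed in Theorem \ref{main}. Cut off the three corners of $R$, leaving a hexagon. Suppose the corner tiles could be given equal areas while the area of the hexagon tends to zero. Along a subsequence the hexagon, being convex, tends to a segment or a point. The three limiting corner tiles have their boundaries in the union of this segment and $\partial R$. But a segment cuts $R$ into at most two pieces.

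Surrounding this tiling by three more tiles of vanishing area shows in the same way that Theorem \ref{cubic} fails for the truncated tetrahedron, drawn with a triangle as outer face. Thus it does not extend to all $3$-connected cubic graphs. For vertices of higher degree the areas cannot always be prescribed even without convexity, as the octahedron shows \cite{Ringel}.

The triangle $R$ cannot be replaced by a convex polygon with five or more sides, since a tile with four neighbors cannot fill almost all of such a polygon. Our method does not decide the remaining case.

\begin{conjecture}
Theorem \ref{main}, without its last assertion, holds for any convex quadrilateral and any triangulation of a $4$-cycle which has no separating triangle and no edge joining opposite outer vertices.
\end{conjecture}

If so, the convex tiling in Theorem \ref{rect} could be taken to fill the original rectangle.

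\end{document}
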